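\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pc}[1]{{#1}_+^c}
\newcommand{\ms}[1]{{#1}_-^*}
\newcommand{\db}{\underline{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dfn}[1]{\textbf{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness for partially ordered models: a short proof}
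\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three uniqueness criteria of Deveaux and
Fern\'andez for partially ordered chains. The Dobrushin criterion and
the disagreement percolation criterion follow, in a few lines each,
from one elementary coupling of finite-dimensional marginals. The
bounded-uniformity criterion follows from Doeblin's splitting. None of
the general theory of partially ordered specifications is needed. The
criteria are obtained at full strength. The Dobrushin criterion is in
fact proved for every countable partial order, and with existence of the
chain added to its conclusion.
\end{abstract}

\tableofcontents

\section{Framework}

A \emph{partially ordered model} prescribes the law of the color at each
site of a partially ordered set, given the colors at the sites below it.
Examples are discrete-time processes, probabilistic cellular automata
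(PCA), Bayesian networks and the texture models of Cressie and
Davidson~\cite{CD}. When the past is infinite, several measures may obey
the same prescription. Deveaux and Fern\'andez~\cite{DF} built a
Gibbs-like theory of these measures, whose main results are three
conditions that exclude such coexistence. We recall what their proofs
involve. (Numbering and terminology are those of the arXiv version.)

\begin{itemize}
\item[(i)] \emph{Bounded uniformity} \cite[Theorem 4.13]{DF}. As for
Gibbs measures~\cite[Section 8.3]{Geo}, the proof goes through the
description of extremal measures in terms of a tail $\sigma$-algebra.

\item[(ii)] \emph{Dobrushin criterion} \cite[Theorem 4.16]{DF}. This is
the oriented form of~\cite{Dob}; totally ordered time was treated
in~\cite{FM}. The proof combines a multisite dusting lemma, an
enumeration of the past by growing time boxes, an induction on total
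oscillations, an extension to quasilocal functions and a second
iteration.

\item[(iii)] \emph{Disagreement percolation} \cite[Theorem 4.20]{DF}.
This is the oriented form of~\cite{BM}. The proof uses the
reconstruction of kernels by slicing, an adaptive exploration of a time
box and a Holley-type domination theorem.
\end{itemize}

We replace the proofs of (ii) and (iii) by one argument. Take two
consistent measures and an \emph{arbitrary} finite set $A$ of sites.
Sample their marginals on $A$ site by site, from past to future, with an
optimal coupling at each step. The sites outside $A$ are never sampled
or conditioned upon; they are simply counted as disagreements. Each
conditional law met on the way is an average of single-site kernels, so
the chance of a new disagreement is bounded by a function of the set of
earlier ones. Bounding this function by a sum gives (ii), and bounding
it by a multiple of an indicator gives (iii). Criterion (i) has a
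separate one-paragraph proof.

The ingredients are classical. Successive optimal coupling of
conditional laws is familiar from the work of Harris~\cite{Har} and
Marton~\cite{Mar}. For PCA, the control of disagreements by a linear
recursion or by an auxiliary two-state process goes back to
Vaserstein~\cite{Vas}; see also \cite{TVS,Mae}. The closest construction
to ours is the envelope automaton of Bu\v{s}i\'c, Mairesse and
Marcovici~\cite{BMM}, which is compared with oriented percolation
in~\cite[Theorem 3.5]{MST}. That automaton couples all pasts at once.
With three or more colors this can cost more than the pairwise distances
that appear in (ii) and (iii). A general one-sided comparison theorem,
for sites carrying an integer time, is due to Rebeschini and van
Handel~\cite{RvH}, who analyze auxiliary Markov chains on
configurations. Our proof of (i) is Doeblin's minorization argument.

What we add is the observation that, by the averaging just described,
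the coupling can be run directly on finite marginals. Boundary
conditions, multisite kernels and the geometry of the order then drop
out of the proofs of (ii) and (iii). All the uniqueness proofs are in
Section~\ref{s:proofs}. Criterion (iii) is worded in~\cite{DF} as giving
a unique chain, so we also prove existence, in Section~\ref{s:exist}.

\section{Formal definitions}

The notions in this section are those of~\cite{DF}. No result of that
paper is used.

\subsection{Geometrical aspects}

Let $(S,\leq)$ be a countable partially ordered set of \dfn{sites}. For
$\Lambda\subset S$, the \dfn{past} $\Lambda_-$ consists of the sites
outside $\Lambda$ that lie below some site of $\Lambda$. The
\dfn{future} $\Lambda_+$ is defined symmetrically. A finite $\Lambda$
with $\Lambda_-\cap\Lambda_+=\emptyset$ is a \dfn{time box}, and we
then write
\[
\pc{\Lambda}:=S\setminus\Lambda_+,\qquad
\ms{\Lambda}:=S\setminus(\Lambda\cup\Lambda_+).
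\]
Singletons are time boxes, with $y_-=\{x:x<y\}$ and
$\ms{y}=\{x:x\not\geq y\}$. The \dfn{nearest past} $\db y$ is the set of
maximal elements of $y_-$. Every finite set has an \dfn{increasing
listing} $y_1,\dots,y_r$, meaning that $y_i<y_j$ implies $i<j$: remove
minimal elements one at a time. We fix, once and for all, finite sets
$A_n\uparrow S$.

\begin{remark}
Of the standing assumptions on $S$ made in~\cite{DF} we need only the
finiteness of each $\db y$, and only for Theorem~\ref{t:perc}. The sets
$A_n$ need not be time boxes, and sometimes they cannot be. For example,
one copy of $\ZZ$ placed entirely above another satisfies those
assumptions, but no time box meets both copies.
\end{remark}

\subsection{Probabilistic notions}

Let $E$ be a measurable space of \dfn{colors}, discrete if it is
countable. Give $\Omega=E^S$ the product $\sigma$-algebra $\F$, and let
$\F_\Upsilon$ be generated by the coordinates $\sigma_x$,
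$x\in\Upsilon$. A measurable function is \dfn{local} if it depends on
finitely many sites, and \dfn{quasilocal} if it is a uniform limit of
local functions. Local events are called \dfn{cylinders}.

\begin{definition}\label{d:pos}
A \dfn{partially oriented specification} (POS) $\gamma$ assigns to each
time box $\Lambda$ a probability kernel $\gamma_\Lambda$ from
$(\Omega,\F_{\ms{\Lambda}})$ to $(\Omega,\F_{\pc{\Lambda}})$, in such a
way that:
\begin{itemize}
\item[(a)] $\gamma_\Lambda(H\mid\cdot)$ is $\F_{\Lambda_-}$-measurable
for $H\in\F_\Lambda$;
\item[(b)] $\gamma_\Lambda(H\mid\cdot)=\one_H$ for
$H\in\F_{\ms{\Lambda}}$;
\item[(c)] $\gamma_\Delta\gamma_\Lambda f=\gamma_\Delta f$ for time
boxes $\Lambda\subset\Delta$ and bounded $f$ for which both sides are
defined.
\end{itemize}
A \dfn{chain} for $\gamma$ is a probability measure $\mu$ on $\Omega$
with $\mu\gamma_\Lambda=\mu$ on $\F_{\pc{\Lambda}}$ for every time box
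$\Lambda$. The chains form the set $\G(\gamma)$.
\end{definition}

The POS is \dfn{quasilocal} if $\gamma_\Lambda(H\mid\cdot)$ is
quasilocal for all cylinders $H\in\F_{\pc{\Lambda}}$. It is a
\dfn{partially ordered Markov model} (POMM) if (a) holds with
$\bigcup_{y\in\Lambda}\db y\setminus\Lambda$ in place of $\Lambda_-$.
We use these two properties for singletons only.

Suppose that $E$ is countable. We write $\gamma_y(\cdot\mid\omega)$ also
for the law on $E$ that the kernel at $y$ gives to $\sigma_y$. By (a) it
depends only on $\omega_{y_-}$. We say that $\mu$ \dfn{obeys $\gamma$ at
$y$} if $\mu\gamma_y=\mu$ on $\F_{\pc{y}}$. By (b), this means that
\begin{equation}\label{e:obey}
\mu\bigl(H\cap\{\sigma_y=a\}\bigr)=\int_H\gamma_y(a\mid\omega)\,\mu(d\omega)
\qquad\text{for all } a\in E,\ H\in\F_{\ms{y}}.
\end{equation}
A chain obeys $\gamma$ at every site.

For probability measures on a countable set, put
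\[
\|m-m'\|:=\sup_C|m(C)-m'(C)|=\tfrac12\sum_a|m(a)-m'(a)|.
\]
For finite $B\subset S$, let $\|\mu-\nu\|_B$ be this distance between
the marginals of $\mu$ and $\nu$ on $E^B$.

\section{Results}

\subsection{Comparison of chains}\label{s:comp}

In this subsection $E$ is countable and $\gamma$ is any POS. The
\dfn{influence} of a set $D\subset S$ on a site $y$ is
\begin{equation}\label{e:phi}
\phi_y(D):=\sup\Bigl\{\bigl\|\gamma_y(\cdot\mid\omega)-\gamma_y(\cdot\mid\omega')\bigr\|
\;:\;\omega=\omega'\text{ on }y_-\setminus D\Bigr\}.
\end{equation}
It increases with $D$ and depends only on $D\cap y_-$. Let
$(U_y)_{y\in S}$ be independent and uniform on $[0,1)$.

\begin{definition}
For finite $A\subset S$, the \dfn{suspect set} $D_A$ is the random set
that contains $S\setminus A$ and satisfies
\begin{equation}\label{e:D}
y\in D_A\iff U_y<\phi_y(D_A)\qquad(y\in A).
\end{equation}
\end{definition}

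Rule \eqref{e:D} is a recursion along an increasing listing of $A$. The
threshold $\phi_y(D_A)$ is determined by the $U_x$ with $x\in A$, $x<y$.
It is therefore independent of $U_y$, and
\begin{equation}\label{e:mean}
\PP(y\in D_A)=\EE\,\phi_y(D_A)\qquad(y\in A).
\end{equation}
We abbreviate $D_n:=D_{A_n}$ and set
\[
q_y:=\limsup_{n\to\infty}\PP(y\in D_n).
\]

\begin{proposition}\label{p:comp}
If $\mu$ and $\nu$ obey $\gamma$ at every site of a finite set $A$, then
\begin{equation}\label{e:comp}
\|\mu-\nu\|_B\leq\sum_{y\in B}\PP(y\in D_A)\qquad\text{for all }B\subset A.
\end{equation}
In particular, if $q_y=0$ for all $y$, there is at most one chain.
\end{proposition}

\begin{proposition}\label{p:exist}
If $q_y=0$ for all $y$, there is at least one chain.
\end{proposition}

\subsection{Uniqueness criteria}

\subsubsection{Bounded uniformity}

\begin{theorem}\label{t:bu}
Let $\gamma$ be a POS with an arbitrary color space, and let $c>0$.
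Suppose that each cylinder $H$ belongs to $\F_{\pc{\Lambda}}$ for some
time box $\Lambda$ satisfying
\begin{equation}\label{e:bu}
\gamma_\Lambda(H\mid\omega)\geq c\,\gamma_\Lambda(H\mid\omega')
\qquad\text{for all }\omega,\omega'\in\Omega.
\end{equation}
Then there is at most one chain.
\end{theorem}

\subsubsection{Dobrushin criterion}

Let $\delta_x(f)$ be the supremum of $|f(\omega)-f(\omega')|$ over
configurations that agree off $x$. Nonnegative numbers
$(\alpha_{y,x})_{x<y}$ form a \dfn{dust-rate matrix} if
$\delta_x(\gamma_yf)\leq\alpha_{y,x}\,\delta_y(f)$ whenever $x<y$ and
$f$ is a bounded function of $\sigma_y$.

\begin{theorem}\label{t:dob}
Let $E$ be countable, and let $\gamma$ be a quasilocal POS having a
dust-rate matrix with
\[
\Gamma:=\sup_{y\in S}\sum_{x<y}\alpha_{y,x}<1.
\]
Then there is exactly one chain.
\end{theorem}

\subsubsection{Oriented disagreement percolation}

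Given parameters $\mathbf p=(p_y)_{y\in S}$, call $y$ \dfn{open} if
$U_y<p_y$. Write $y\rightsquigarrow-\infty$ if there is an infinite
sequence of open sites $y=x_0,x_1,\dots$ with $x_{k+1}\in\db x_k$. We
say that $\mathbf p$ \dfn{percolates} if this event has positive
probability for some $y$. The parameters $\mathbf p^\gamma$ attached to
a POMM are
\[
p^\gamma_y:=\sup_{\omega,\omega'}
\bigl\|\gamma_y(\cdot\mid\omega)-\gamma_y(\cdot\mid\omega')\bigr\|=\phi_y(S).
\]

\begin{theorem}\label{t:perc}
Let $E$ be countable, let every $\db y$ be finite, and let $\gamma$ be a
POMM. If $\mathbf p^\gamma$ does not percolate, there is exactly one
chain.
\end{theorem}

Raising the parameters only opens more sites. The hypothesis therefore
holds when $\sup_yp_y^\gamma<p_c^+$, where $p_c^+$ is the infimum of the
constant parameters that percolate. This is
\cite[Corollary 4.21]{DF}.

\section{Application: the benchmark examples}

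The two examples of~\cite{DF} show how the last two criteria are
related. In both, $S=\ZZ^2$ has the coordinatewise order, and $\db y$
consists of two sites $Ny$ and $Wy$. The influence $\phi_y(D)$ equals
$0$, $b_1$ or $b_2$ according to whether $D$ contains none, one or both
of them. The suspect set is thus a Domany--Kinzel automaton~\cite{DK}.

\paragraph{The POMM-Ising model.}
Here $E=\{-1,1\}$ and
$\gamma_y(1\mid\omega)=\frac12+\frac12\tanh\bigl(\beta(\omega_{Ny}+\omega_{Wy}+h)\bigr)$.
With $u(s):=\frac12\tanh\bigl(\beta(s+|h|)\bigr)$, we find
$b_1=u(0)-u(-2)$ and $b_2=u(2)-u(-2)$, so that $b_1\leq b_2\leq2b_1$.
Raising $b_2$ to $2b_1$ leads to the Dobrushin condition $2b_1<1$.
Raising $b_1$ to $b_2$ leads to the percolation condition $b_2<p_c^+$.

\paragraph{The Stavskaya model.}
Here $E=\{0,1\}$ and
$\gamma_y(1\mid\omega)=p\max(\omega_{Ny},\omega_{Wy})$, so $b_1=b_2=p$.
The indicator of $D_A$ is the model itself, run with color $1$ outside
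$A$, and the comparison of $D_A$ with percolation loses nothing.

\section{Proofs of the uniqueness criteria}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:comp}}

We construct random $X,Y\in E^A$, distributed as the marginals of $\mu$
and $\nu$, that agree on $A\setminus D_A$. We proceed along an
increasing listing of $A$. Let $y$ be the current site and $K$ the set
of sites listed before it. Assume that $X_K$ and $Y_K$ have been built
from $(U_x)_{x\in K}$ and extra randomness independent of $U$, that they
have the correct laws, and that they agree on $K\setminus D_A$. Consider
the elementary conditional laws
\[
m:=\mu(\sigma_y\in\cdot\mid\sigma_K=X_K),\qquad
m':=\nu(\sigma_y\in\cdot\mid\sigma_K=Y_K).
\]
No site of $K$ is $\geq y$, so \eqref{e:obey} gives
\[
m-m'=\iint\bigl[\gamma_y(\cdot\mid\omega)-\gamma_y(\cdot\mid\omega')\bigr]\,
\mu(d\omega\mid\sigma_K=X_K)\,\nu(d\omega'\mid\sigma_K=Y_K).
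\]
Since $D_A$ contains $S\setminus A$, we have
$y_-\setminus D_A\subset K\setminus D_A$. The configurations $\omega$
and $\omega'$ in the integral thus agree on $y_-\setminus D_A$, and by
\eqref{e:phi}
\begin{equation}\label{e:key}
d:=\|m-m'\|\leq\phi_y(D_A).
\end{equation}

Now use the usual optimal coupling. If $U_y\geq d$, draw a common value
$X_y=Y_y$ from $(m\wedge m')/(1-d)$. If $U_y<d$, draw $X_y$ from
$(m-m')^+/d$ and $Y_y$ from $(m'-m)^+/d$. Given the earlier steps, $X_y$
has law $m$ and $Y_y$ has law $m'$, so the laws on $K\cup\{y\}$ are
correct. Moreover, $X_y\neq Y_y$ forces $U_y<d$, and then $y\in D_A$ by
\eqref{e:key} and \eqref{e:D}. This completes the induction.

For $B\subset A$ we obtain
$\|\mu-\nu\|_B\leq\PP(X_B\neq Y_B)\leq\sum_{y\in B}\PP(y\in D_A)$, which
is \eqref{e:comp}. If all $q_y$ vanish, take $A=A_n$ and let
$n\to\infty$. Any two chains then have the same finite marginals, so
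they are equal. \qed

\subsection{Bounded-uniformity criterion}

\begin{proof}[Proof of Theorem \ref{t:bu}]
We may assume that $c<1$ and $\G(\gamma)\neq\emptyset$. Let
$\mu,\nu\in\G(\gamma)$. Integrating \eqref{e:bu} against
$\mu(d\omega)\,\nu(d\omega')$ gives $\mu\geq c\,\nu$ on cylinders, hence
on $\F$ by the monotone class theorem. So $\mu':=(\mu-c\,\nu)/(1-c)$ is
a probability measure. It is a chain because the equations
$\mu\gamma_\Lambda=\mu$ are linear, and
\[
\mu-\nu=(1-c)(\mu'-\nu).
\]
The total variation diameter $L\leq1$ of $\G(\gamma)$ therefore
satisfies $L\leq(1-c)L$. Hence $L=0$.
\end{proof}

\subsection{Dobrushin criterion}

\begin{proof}[Proof of Theorem \ref{t:dob}]
Let $\omega=\omega'$ on $y_-\setminus D$, let $C\subset E$, and put
$g:=\gamma_y(C\mid\cdot)$. Turn $\omega$ into $\omega'$ one site at a
time, along an enumeration of $S$. Only the changes at sites
$x\in D\cap y_-$ affect $g$, each by at most $\alpha_{y,x}$. By
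quasilocality the successive values of $g$ converge to $g(\omega')$.
Hence
\[
\phi_y(D)\leq\sum_{x<y}\alpha_{y,x}\,\one_{\{x\in D\}}.
\]
By \eqref{e:mean},
$\PP(y\in D_n)\leq\sum_{x<y}\alpha_{y,x}\,\PP(x\in D_n)$ once
$y\in A_n$. The coefficients are summable, so Fatou's lemma for upper
limits gives
\[
q_y\leq\sum_{x<y}\alpha_{y,x}\,q_x\leq\Gamma\sup_xq_x .
\]
As $\Gamma<1$ and $\sup_xq_x\leq1$, all $q_y$ vanish. Propositions
\ref{p:comp} and \ref{p:exist} apply.
\end{proof}

\subsection{Oriented disagreement percolation criterion}

\begin{proof}[Proof of Theorem \ref{t:perc}]
By the Markov property,
\[
\phi_y(D)\leq p_y^\gamma\,\one_{\{D\cap\db y\neq\emptyset\}}.
\]
Suppose that $y\in D_n$ for infinitely many $n$. By \eqref{e:D}, the
site $y$ is open and $\db y$ meets $D_n$ for infinitely many $n$. Since
$\db y$ is finite, one of its sites again lies in $D_n$ for infinitely
many $n$. Repeating the argument shows that $y\rightsquigarrow-\infty$.
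Therefore
\[
q_y\leq\PP(y\in D_n\text{ for infinitely many }n)
\leq\PP(y\rightsquigarrow-\infty)=0,
\]
and Propositions \ref{p:comp} and \ref{p:exist} apply.
\end{proof}

\section{Proof of existence}\label{s:exist}

The space $E$ may be infinite, so compactness is not available. We use
\eqref{e:comp} as a Cauchy estimate instead.

\begin{proof}[Proof of Proposition \ref{p:exist}]
\emph{Approximation.} Fix a color $e$. Put $e$ at every site outside
$A_n$, and draw the colors in $A_n$ from the kernels $\gamma_y$ along an
increasing listing. The resulting law $\mu_n$ gives an outcome $\omega$
the weight $\prod_{y\in A_n}\gamma_y(\omega_y\mid\omega)$, whatever the
listing. For $y\in A_n$, we may list first $A_n\cap\ms{y}$, then $y$,
then the sites above $y$. This shows that $\mu_n$ obeys $\gamma$ at
every $y\in A_n$.

\smallskip
\emph{Passage to the limit.} By \eqref{e:comp},
$\|\mu_k-\mu_n\|_B\leq\sum_{y\in B}\PP(y\in D_n)$ for $k\geq n$ and
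$B\subset A_n$. So every finite marginal of $\mu_n$ converges in total
variation. Kolmogorov's extension theorem yields a probability measure
$\mu$ with $\mu_n(f)\to\mu(f)$ for bounded local $f$, and hence for
bounded quasilocal $f$. Each $\gamma_y(a\mid\cdot)$ is quasilocal,
because \eqref{e:mean} gives
$\phi_y(S\setminus A_n)\leq\PP(y\in D_n)\to0$. Thus \eqref{e:obey}
passes from $\mu_n$ to $\mu$ for cylinders $H\in\F_{\ms{y}}$, and it
extends to all of $\F_{\ms{y}}$. So $\mu$ obeys $\gamma$ at every site.

\smallskip
\emph{From sites to time boxes.} This step is the factorization behind
\cite[Theorem 4.3]{DF}; here is a direct proof. Let $y_1,\dots,y_r$ be
an increasing listing of a time box $\Lambda$, and put
$K_j:=\ms{\Lambda}\cup\{y_1,\dots,y_j\}$. A site below $y_j$ is listed
earlier or lies in $\Lambda_-\subset\ms{\Lambda}$. A site above $y_j$ is
listed later or lies in $\Lambda_+$. Hence
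\[
(y_j)_-\subset K_{j-1}\subset\ms{(y_j)}.
\]
Let $f_r$ be bounded and measurable for
$\F_{K_r}=\F_{\pc{\Lambda}}$. By these inclusions, the functions
$f_{j-1}:=\gamma_{y_j}f_j$ are well defined and
$\F_{K_{j-1}}$-measurable, for $j=r,\dots,1$. Properties (c) and (b) of
Definition~\ref{d:pos} give
$\gamma_\Lambda f_r=\gamma_\Lambda f_0=f_0$. Since $\mu$ obeys $\gamma$
at each $y_j$, we conclude that
$\mu(f_r)=\mu(f_0)=\mu(\gamma_\Lambda f_r)$. Thus $\mu\in\G(\gamma)$.
\end{proof}

\begin{thebibliography}{BMM13}

\bibitem[BM94]{BM}
J.~van den Berg and C.~Maes.
Disagreement percolation in the study of Markov fields.
\emph{Ann. Probab.} 22 (1994), 749--763.

\bibitem[BMM13]{BMM}
A.~Bu\v{s}i\'c, J.~Mairesse and I.~Marcovici.
Probabilistic cellular automata, invariant measures, and perfect
sampling. \emph{Adv. Appl. Probab.} 45 (2013), 960--980.

\bibitem[CD98]{CD}
N.~Cressie and J.~L. Davidson.
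Image analysis with partially ordered Markov models.
\emph{Comput. Statist. Data Anal.} 29 (1998), 1--26.

\bibitem[DF10]{DF}
V.~Deveaux and R.~Fern\'andez.
Partially ordered models.
\emph{J. Stat. Phys.} 141 (2010), 476--516. arXiv:1002.4868.

\bibitem[DK84]{DK}
E.~Domany and W.~Kinzel.
Equivalence of cellular automata to Ising models and directed
percolation. \emph{Phys. Rev. Lett.} 53 (1984), 311--314.

\bibitem[Dob70]{Dob}
R.~L. Dobrushin.
Prescribing a system of random variables by conditional distributions.
\emph{Theory Probab. Appl.} 15 (1970), 458--486.

\bibitem[FM05]{FM}
R.~Fern\'andez and G.~Maillard.
Chains with complete connections: general theory, uniqueness, loss of
memory and mixing properties.
\emph{J. Stat. Phys.} 118 (2005), 555--588.

\bibitem[Geo88]{Geo}
H.-O. Georgii.
\emph{Gibbs Measures and Phase Transitions}. De Gruyter, 1988.

\bibitem[Har55]{Har}
T.~E. Harris.
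On chains of infinite order.
\emph{Pacific J. Math.} 5 (1955), 707--724.

\bibitem[Mae93]{Mae}
C.~Maes.
Coupling interacting particle systems.
\emph{Rev. Math. Phys.} 5 (1993), 457--475.

\bibitem[Mar96]{Mar}
K.~Marton.
Bounding $\bar d$-distance by informational divergence: a method to
prove measure concentration. \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem[MST19]{MST}
I.~Marcovici, M.~Sablik and S.~Taati.
Ergodicity of some classes of cellular automata subject to noise.
\emph{Electron. J. Probab.} 24 (2019). arXiv:1712.05500.

\bibitem[RvH14]{RvH}
P.~Rebeschini and R.~van Handel.
Comparison theorems for Gibbs measures.
\emph{J. Stat. Phys.} 157 (2014), 234--281. arXiv:1308.4117.

\bibitem[TVS90]{TVS}
A.~L. Toom, N.~B. Vasilyev, O.~N. Stavskaya, L.~G. Mityushin,
G.~L. Kurdyumov and S.~A. Pirogov.
Discrete local Markov systems.
In \emph{Stochastic Cellular Systems: Ergodicity, Memory,
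Morphogenesis}. Manchester University Press, 1990.

\bibitem[Vas69]{Vas}
L.~N. Vaserstein.
Markov processes over denumerable products of spaces, describing large
systems of automata.
\emph{Problems Inform. Transmission} 5(3) (1969), 47--52.

\end{thebibliography}

\end{document}
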